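# An elementary recursive bound, optimal in the height, for Hilbert's 17th problem of higher level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an effective version of Becker's theorem on sums of $2m$-th powers. Let $f$ be a polynomial in $n$ variables, of degree at most $d$, with integer coefficients of bit size at most $\tau$. If $f$ is a sum of $2m$-th powers of real rational functions, we write it as such a sum over $\mathbb Q$, with numerators and a common denominator of degree at most
$$B(n,d,m)\cdot\tau,$$
where $B$ is an elementary recursive function. We show that the linear dependence on $\tau$ is optimal for every $m\ge2$. We also obtain an elementary recursive algorithm that recognizes sums of $2m$-th powers. The main tool is an elimination method that controls the orders of polynomials along real arcs.

**Contents.** 1. Introduction. 2. Elimination along arcs. 3. Comparison with an explicit sum of powers. 4. Hilbert identities and bounded functions. 5. Proof of the main theorems. 6. Annex.

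## 1 Introduction

The letters $n,d,m,\tau$ stand for positive integers, $x=(x_1,\dots,x_n)$, and $\mathbf K$ is either $\mathbb Q$ or $\mathbb R$. For a vector or a polynomial, $\|\cdot\|$ is the sum of the absolute values of its coefficients.

We write $\mathbf C=\bigcup_k\mathbb C((t^{1/k}))$ for the algebraically closed field of Puiseux series. For $a\in\mathbf C\setminus\{0\}$, the *initial term* $\operatorname{in}(a)$ is the term of lowest exponent, and $\operatorname{ord}a$ is this exponent. We put $\operatorname{ord}0=\infty$. An *arc* is an element of $\mathbb R((t))^n$.

### 1.1 Hilbert's 17th problem of higher level

By Artin's theorem [Ar], nonnegative real polynomials are sums of squares of rational functions. The problem of higher level is obtained by replacing squares with $2m$-th powers.

**Definition 1.1.1.** A *representation of level $m$* of $f\in\mathbf K(x)$ over $\mathbf K$ is an identity
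$$f=\sum_i\Big(\frac{P_i}{Q}\Big)^{2m},\qquad P_i,Q\in\mathbf K[x],\quad Q\ne0.$$
Its *degree* is the largest degree of $Q$ and the $P_i$.

Becker [Be1, Be2] characterized sums of $2m$-th powers by means of real valuations. For polynomials, his criterion can be stated with arcs (see [KP]).

**Theorem 1.1.2 (Becker's criterion).** For a nonzero $f\in\mathbb R[x]$, the following are equivalent:

1. $f$ has a representation of level $m$ over $\mathbb R$;
2. $f\ge0$ on $\mathbb R^n$, and $2m$ divides $\operatorname{ord}f(\gamma)$ for every arc $\gamma$ with $f(\gamma)\neq0$.

The implication $1\Rightarrow2$ is easy. Replace $\gamma$ by $\gamma+t^kc$, with $k$ large and $c\in\mathbb R^n$ general. This does not change $\operatorname{ord}f(\gamma)$, and it makes $Q(\gamma)\ne0$. Initial terms of even powers cannot cancel, so $\operatorname{ord}f(\gamma)=2m\min_i\operatorname{ord}(P_i/Q)(\gamma)$. We do not use the converse, which will follow from our construction.

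**Example 1.1.3.** For $m\ge2$ and $N>0$, the univariate polynomial
$$f_N=y^{2m}+Ny^2+1$$
satisfies condition 2. Its order along $\gamma$ is $0$ if $\operatorname{ord}\gamma\ge0$, and $2m\operatorname{ord}\gamma$ otherwise.

### 1.2 Historical background on degree bounds

For $m=1$, the degree can be bounded in terms of $n$ and $d$ alone. We use the following result of Lombardi, Perrucci and Roy [LPR].

**Theorem 1.2.1 (Effective Hilbert's 17th problem).** A nonnegative polynomial in $\mathbf K[x]$ of degree at most $d$ has a representation of level $1$ over $\mathbf K$ of degree at most
$$\mathrm T(n,d)=2^{2^{2^{d^{4^n}}}}.$$

In [LPR] the squares carry positive weights. These can be absorbed here, because positive elements of $\mathbf K$ are sums of squares.

For higher powers there is no bound in $n,d,m$ alone. Prestel [Pr] showed that the degrees needed to write $y^4+Ny^2+1$ as a sum of fourth powers are unbounded as $N\to\infty$. The effective problem is therefore to determine how the degree depends on the coefficients.

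Bradley and Prestel [BP] treated monic, strictly positive polynomials in one variable. They proved that there is a computable bound in terms of the degree, the size of the coefficients, and the distance to the polynomials that are not strictly positive. For positive definite forms of degree divisible by $2m$, Reznick [Re] gave an explicit bound, linear in the ratio between the maximum and the minimum of the form on the sphere. For $f_N$ this bound has order $N$, which is exponential in the bit size. Other work concerns the number of summands; see [Be2, CLPR, Ko].

We know of no earlier explicit bound covering all polynomials that satisfy Becker's criterion, and of no determination of the growth rate in Prestel's example.

### 1.3 Our results

**Theorem 1.3.1 (Becker's theorem with degree estimates).** There is an elementary recursive function $B$ with the following property. Let $f\in\mathbb Z[x_1,\dots,x_n]$ have degree at most $d$ and coefficients of absolute value less than $2^\tau$. If $f$ is a sum of $2m$-th powers in $\mathbb R(x)$, then $f$ has a representation of level $m$ over $\mathbb Q$ of degree at most
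$$B(n,d,m)\cdot\tau.$$

No hypothesis is made on the real zeros of $f$ or on its behaviour at infinity. Theorem 5.1.1 gives a version for arbitrary real coefficients.

**Theorem 1.3.2 (Lower bound).** Let $m\ge2$ and $N>2$. In every representation of level $m$ of $f_N$ over $\mathbb R$,
$$\deg Q\ \ge\ \frac{e^{-2m}}{8m}\,\ln\frac N2-1.$$

Additional variables do not help to represent $f_N$, since they can be specialized without making $Q$ zero. Take $N=2^\tau-1$. It follows that, for fixed $n\ge1$, $m\ge2$ and $d\ge2m$, the degree needed in the worst case is $\Theta(\tau)$. In Prestel's example it is $\Theta(\log N)$. Our function $B$ is a tower of exponentials of fixed height, and we do not claim that the dependence on $n,d,m$ is optimal.

**Theorem 1.3.3 (Recognition of sums of powers).** For $f\in\mathbb Z[x_1,\dots,x_n]$ of degree at most $d$ with coefficients of absolute value less than $2^\tau$, one can decide whether $f$ is a sum of $2m$-th powers in $\mathbb R(x)$ using $B'(n,d,m)\,\tau^{O(1)}$ bit operations, where $B'$ is elementary recursive.

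As in Becker's proof [Be2], we write $f$ as the product of a sum of $2m$-th powers and a rational function lying between two positive constants. Each factor needs its own estimate.

The first factor must have the same order as $f$ along all arcs. It could be obtained from a resolution of singularities, but the bounds of [BGMW] for Hironaka's algorithm are not elementary recursive. Instead we construct a finite family of polynomials using only derivatives and resultants. We prove that along every general arc, some Laurent monomial of bounded degree in this family has the order of $f^{1/2m}$.

For the second factor, we apply Theorem 1.2.1 once, to a polynomial whose degree is bounded independently of $\tau$. A telescoping product of $O(\tau)$ Hilbert identities then gives the representation.

The lower bound comes from the maximum principle and Cauchy's inequalities on an annulus.

### 1.4 Organization of the paper

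Section 2 constructs the eliminating family and proves a lifting theorem for arcs. Section 3 uses it to produce the first factor. Section 4, which can be read on its own, treats the second factor. Section 5 proves the three main theorems. The size estimates for the eliminating family are proved in the Annex.

## 2 Elimination along arcs

We show that, for a suitable family of polynomials, the orders along an arc can be changed freely within an explicit polyhedral cone. Later sections use only the family itself, its size estimates, and Theorem 2.3.3.

### 2.1 A Thom lemma for initial terms

The following lemma is a valuative counterpart of Thom's lemma. Arguments of this kind go back to Cohen [Co]; see also [AL, Fl].

**Lemma 2.1.1.** Let $\mathcal H\subset\mathbf C[y]\setminus\{0\}$ contain all nonzero derivatives of its elements. Let $y_1,y_2\in\mathbf C$. Suppose that, for every $h\in\mathcal H$, the values $h(y_1)$ and $h(y_2)$ are nonzero and have the same initial term. If $\operatorname{ord}(y_3-y_1)\ge\operatorname{ord}(y_2-y_1)$, then $h(y_3)$ has that initial term too.

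**Proof.** Put $\rho=y_2-y_1$. We may assume $\rho\ne0$. By Taylor's formula, it suffices to prove
$$\operatorname{ord}\big(h^{(k)}(y_1)\rho^k\big)>\operatorname{ord}h(y_1)\qquad(h\in\mathcal H,\ k\ge1).\tag{1}$$
We use induction on $\deg h$. There is nothing to prove for constants.

Otherwise $h'\in\mathcal H$. By (1) for $h'$, the terms $h^{(k)}(y_1)\rho^k$ with $k\ge2$ have larger order than $h'(y_1)\rho$. Hence
$$\operatorname{ord}\big(h'(y_1)\rho\big)=\operatorname{ord}\big(h(y_2)-h(y_1)\big)>\operatorname{ord}h(y_1),$$
and (1) follows for every $k\ge1$. $\square$

### 2.2 Resultants and initial terms

Let $\operatorname{Res}_\delta$ be the Sylvester resultant of two polynomials in $y$, both taken with formal degree $\delta\ge1$.

Given a nonzero polynomial $R$ over $\mathbf C$, divide it by a coefficient of least order and set $t=0$. The result $\overline R$ is a nonzero complex polynomial, well defined up to a nonzero scalar.

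The next lemma is a case of the compatibility of Chow forms with degeneration (compare [KSZ]). We give a direct proof.

**Lemma 2.2.1.** Let $H_0=1,H_1,\dots,H_s\in\mathbf C[y]$ have degree at most $\delta$. Suppose that
$$R(U,V)=\operatorname{Res}_\delta\Big(\sum_jU_jH_j,\ \sum_jV_jH_j\Big)$$
is not the zero polynomial. Put $\Pi=\{u\in\mathbb C^{s+1}:\sum_ju_j=0\}$. The following are equivalent:

1. there is $\eta\in\mathbf C$ with $\operatorname{ord}(H_j(\eta)-1)>0$ for all $j$;
2. $\overline R$ vanishes on $\Pi\times\Pi$.

**Proof.** Assume 1, and let $u,v\in\Pi$. Define $\tilde u$ by replacing $u_0$ with $-\sum_{j\ge1}u_jH_j(\eta)$, and define $\tilde v$ in the same way. These changes have positive order. The two resulting polynomials have the common root $\eta$, so $R(\tilde u,\tilde v)=0$. Reduction gives $\overline R(u,v)=0$.

Assume 2. We first find $u\in\Pi$ with $\overline R(u,V)\ne0$. Row operations in the Sylvester matrix give $\overline R(U+\lambda V,V)=\overline R(U,V)$ for $\lambda\in\mathbb C$. If $v\notin\Pi$, every $u\in\mathbb C^{s+1}$ can be moved into $\Pi$ by adding a multiple of $v$. So if $\overline R$ vanished on $\Pi\times\mathbb C^{s+1}$, it would vanish whenever $v\notin\Pi$. It would then be zero, which is impossible.

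Fix such a $u$. Homogenize the $H_j$ to degree $\delta$, and write $H=(H_0,\dots,H_s)$. The binary form $u\cdot H$ is nonzero. Let $\eta_1,\dots,\eta_\delta\in\mathbb P^1(\mathbf C)$ be its roots, with multiplicities. The product formula for the resultant gives
$$R(u,V)=c\prod_{k=1}^{\delta}(V\cdot z_k),$$
where $c\ne0$ and $z_k$ is proportional to the nonzero vector $H(\eta_k)$. Scale each $z_k$ so that the least order of its coordinates is $0$.

Since $\overline R(u,V)\ne0$, this polynomial is a nonzero multiple of $\prod_k(V\cdot\overline z_k)$, where $\overline z_k$ is obtained by setting $t=0$. It vanishes on $\Pi$, so some $\overline z_k$ is proportional to $(1,\dots,1)$. The homogenization of $H_0$ vanishes at infinity, so the corresponding $\eta_k$ is finite. Since $H_0=1$, this root satisfies 1. $\square$

### 2.3 The eliminating family

For a set $\mathcal P$ of polynomials, let $\operatorname{Der}_i(\mathcal P)$ be the set of all nonzero $\partial^kh/\partial x_i^k$, with $h\in\mathcal P\cup\{x_i\}$ and $k\ge0$. It contains $x_i$ and $1$.

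**Definition 2.3.1.** Let $f\in\mathbf K[x]$ be nonzero. We define finite sets $\mathcal L_i\subset\mathbf K[x_1,\dots,x_i]\setminus\{0\}$ by descending induction, beginning with $\mathcal L_n=\operatorname{Der}_n(\{f\})$.

For $i\ge1$, write $\mathcal L_i=\{h_0=1,h_1,\dots,h_s\}$, and let $\delta\ge1$ be the largest degree of these polynomials in $x_i$. Expand the resultant with respect to $x_i$:
$$\operatorname{Res}_\delta\Big(\sum_jU_jh_j,\ \sum_jV_jh_j\Big)=\sum_{|\alpha|=|\beta|=\delta}r_{\alpha\beta}(x_1,\dots,x_{i-1})\,U^\alpha V^\beta.\tag{2}$$
Let $\mathcal R_i$ be the set of nonzero $r_{\alpha\beta}$. Put $\mathcal L_{i-1}=\operatorname{Der}_{i-1}(\mathcal R_i)$ if $i\ge2$, and $\mathcal L_0=\mathcal R_1$.

The *eliminating family* of $f$ is $\mathcal L=\bigcup_i\mathcal L_i$. An arc $\gamma$ is *general* if $h(\gamma)\ne0$ for all $h\in\mathcal L$.

Each $\mathcal R_i$ is nonempty. Indeed, if $h_j$ has degree $\delta$ in $x_i$, then $\operatorname{Res}_\delta(h_j,1)$ is, up to sign, a power of its leading coefficient.

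From now on $\deg f\le d$, and we put
$$D=(2d)^{2^n},\qquad L=2^{(2D)^{n+2}},\qquad A=2D+2.$$

**Technical Lemma 2.3.2.** The family $\mathcal L$ has at most $L$ elements, each of degree at most $D/2$. If $f$ has integer coefficients of absolute value less than $2^\tau$, then every $h\in\mathcal L$ has integer coefficients and
$$\log_2\|h\|\le(2D)^{2n+3}\,\tau.$$

**Proof.** See Section 6. $\square$

**Theorem 2.3.3 (Lifting of orders).** Let $\gamma$ be a general arc, and write $\operatorname{in}(h(\gamma))=c_ht^{w_h}$ for $h\in\mathcal L$. Let $w'\in\mathbb Z^{\mathcal L}$ satisfy
$$\operatorname{sign}\langle a,w'\rangle=\operatorname{sign}\langle a,w\rangle\qquad\text{for all }a\in\mathbb Z^{\mathcal L}\text{ with }\|a\|\le A.\tag{3}$$
Then there is a general arc $\gamma'$ with $\operatorname{in}(h(\gamma'))=c_ht^{w'_h}$ for all $h\in\mathcal L$.

The coordinates of $\gamma'$ have real coefficients and *integer* exponents, which is what we need in Section 3. The statement is related to the existence of schön open subsets, which Luxton and Qu [LQ] derive from resolution of singularities.

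**Proof.** We construct $\gamma'_1,\dots,\gamma'_i$ by induction on $i$, so that the conclusion holds on $\mathcal L_0\cup\dots\cup\mathcal L_i$. If $h\in\mathcal L$ is constant, then $w_h=0$, and (3) gives $w'_h=0$. This settles $i=0$.

Suppose that $\gamma'_1,\dots,\gamma'_{i-1}$ have been found. With the notation of (2), put
$$H_j(y)=\frac{h_j(\gamma_1,\dots,\gamma_{i-1},y)}{c_{h_j}t^{w_{h_j}}},\qquad 
\widetilde H_j(y)=\frac{h_j(\gamma'_1,\dots,\gamma'_{i-1},y)}{c_{h_j}t^{w'_{h_j}}}.$$
Then $H_0=\widetilde H_0=1$. Let $R$ and $\widetilde R$ be the resultants attached to these two families in Lemma 2.2.1.

*A solution in $\mathbf C$.* If $r_{\alpha\beta}=0$, the monomial $U^\alpha V^\beta$ occurs in neither resultant. Otherwise $r_{\alpha\beta}\in\mathcal L_{i-1}$, and the coefficient of this monomial in $R$ has initial term
$$\Big(c_{r_{\alpha\beta}}\prod_jc_{h_j}^{-\alpha_j-\beta_j}\Big)\,t^{\langle a_{\alpha\beta},w\rangle},\qquad a_{\alpha\beta}=\mathbf e_{r_{\alpha\beta}}-\sum_j(\alpha_j+\beta_j)\mathbf e_{h_j}.$$
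Here $(\mathbf e_h)$ is the standard basis of $\mathbb Z^{\mathcal L}$. By the induction hypothesis, the same formula holds for $\widetilde R$ with $w'$ in place of $w$. In particular, both resultants are nonzero.

A difference of two vectors $a_{\alpha\beta}$ has norm at most $2+4\delta\le A$. By (3), the least order is therefore attained at the same monomials in $R$ and in $\widetilde R$. So the two reductions agree up to a scalar.

The $H_j$ satisfy condition 1 of Lemma 2.2.1 at $\gamma_i$. Applying that lemma in both directions gives $\eta\in\mathbf C$ with
$$\operatorname{ord}(\widetilde H_j(\eta)-1)>0\qquad\text{for all }j.\tag{4}$$

*A solution in $\mathbb R((t))$.* Choose $k$ with $\eta\in\mathbb C((t^{1/k}))$. This field is a finite Galois extension of $\mathbb R((t))$, and its Galois group preserves orders. The $\widetilde H_j$ have coefficients in $\mathbb R((t))$, so every conjugate of $\eta$ satisfies (4).

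Let $\gamma'_i\in\mathbb R((t))$ be the average of these conjugates. Choose a conjugate $\eta^*$ for which $\operatorname{ord}(\eta^*-\eta)$ is least. Then
$$\operatorname{ord}(\gamma'_i-\eta)\ge\operatorname{ord}(\eta^*-\eta).$$
The polynomials $h_j(\gamma'_1,\dots,\gamma'_{i-1},y)$ are nonzero by (4), and they form a family containing all its nonzero derivatives. Lemma 2.1.1, applied to $\eta,\eta^*,\gamma'_i$, shows that $\gamma'_i$ satisfies (4). This completes the induction. $\square$

## 3 Comparison with an explicit sum of powers

We turn the divisibility condition in Becker's criterion into a two-sided inequality between $f$ and an explicit sum of $2m$-th powers. Theorem 2.3.3 is used once, in Proposition 3.1.2. The outcome is Theorem 3.2.3.

### 3.1 Monomials of prescribed order

**Notation 3.1.1.** Let $\mathcal B=\{b\in\mathbb Z^{\mathcal L}:\|b\|\le LA\}$ and $M=\#\mathcal B$. Then $M\le(2LA+1)^L$. For $b\in\mathcal B$, put
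$$p_b=\prod_{b_h>0}h^{b_h},\qquad q_b=\prod_{b_h<0}h^{-b_h},\qquad g_b=p_b/q_b.$$

**Proposition 3.1.2.** Suppose that $f$ satisfies condition 2 of Theorem 1.1.2. For every general arc $\gamma$, there is $b\in\mathcal B$ with
$$\operatorname{ord}f(\gamma)=2m\operatorname{ord}g_b(\gamma).$$

**Proof.** Let $w=(\operatorname{ord}h(\gamma))_{h\in\mathcal L}$, and define
$$\mathcal A=\{a\in\mathbb Z^{\mathcal L}:\|a\|\le A,\ \langle a,w\rangle=0\},\qquad\Lambda=\mathcal A^\perp\cap\mathbb Z^{\mathcal L}.$$
Note that $w\in\Lambda$.

Let $v\in\Lambda$, and let $k$ be a sufficiently large multiple of $2m$. Then $w'=kw+v$ satisfies (3). By Theorem 2.3.3, $kw_f+v_f$ is the order of $f$ along an arc. Hence $2m$ divides $v_f$.

Thus $v\mapsto v_f/2m$ is a homomorphism $\Lambda\to\mathbb Z$. Since $\mathbb Z^{\mathcal L}/\Lambda$ is torsion free, it extends to $\mathbb Z^{\mathcal L}$. So there is $b\in\mathbb Z^{\mathcal L}$ such that $\mathbf e_f-2mb$ is orthogonal to $\Lambda$. As $\Lambda$ spans $\mathcal A^\perp$, we can write
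$$\mathbf e_f-2mb=\sum_{i=1}^r\lambda_ia_i,\qquad r\le L,\quad a_i\in\mathcal A,\quad\lambda_i\in\mathbb Q.$$
After replacing $b$ by $b+\sum_i\lfloor\lambda_i/2m\rfloor a_i$, we may assume $0\le\lambda_i<2m$. Then $2m\|b\|\le1+2mLA$, so $b\in\mathcal B$. Pairing the displayed identity with $w$ gives $w_f=2m\langle b,w\rangle$. $\square$

### 3.2 The comparison function

A monomial of the right order along one arc may be too large along another. We therefore replace $g_b$ by
$$\frac{g_b}{1+g_b^{2m}/f}=\frac{f\,p_b\,q_b^{2m-1}}{f\,q_b^{2m}+p_b^{2m}}.\tag{5}$$

**Definition 3.2.1.** Let $f\in\mathbf K[x]$ be nonzero and nonnegative. Put
$$E=\prod_{b\in\mathcal B}\big(fq_b^{2m}+p_b^{2m}\big),$$
and write (5) as $F_b/E$ with $F_b\in\mathbf K[x]$. Define
$$W_0=\prod_{h\in\mathcal L}h,\qquad W_1=\sum_{b\in\mathcal B}F_b^{2m},\qquad W_2=MfE^{2m}.$$
Let $\Omega=\{W_0\ne0\}$, a dense subset of $\mathbb R^n$. The *condition number* of $f$ is
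$$\kappa(f)=\sup_\Omega W_2/W_1.$$

On $\Omega$, the functions $f,E,W_1,W_2$ and $\rho_b=g_b^{2m}/f$ are positive, and
$$\frac{W_1}{W_2}=\frac1M\sum_{b\in\mathcal B}\frac{\rho_b}{(1+\rho_b)^{2m}}<1.\tag{6}$$
In particular, $1<\kappa(f)\le\infty$.

**Remark 3.2.2.** Put
$$\Delta=(2LA+1)^L(d+2mLAD),\qquad\Delta'=d+2m\Delta.$$
Then $E$, $W_0$ and the $F_b$ have degree at most $\Delta$, while $W_1$ and $W_2$ have degree at most $\Delta'$.

Let $\Gamma=\max_{h\in\mathcal L}\|h\|\ge1$. Since $\|\cdot\|$ is submultiplicative, the numerator and denominator on the right of (5) have norm at most $\Gamma_1=2\Gamma^{2mLA+1}$. Therefore
$$\|W_0\|\le\Gamma^L,\qquad\|W_1\|,\ \|W_2\|\le M\,\Gamma\,\Gamma_1^{2mM}.$$
If $f$ has integer coefficients of absolute value less than $2^\tau$, Technical Lemma 2.3.2 now bounds the bit sizes of $W_0,W_1,W_2$ by $\tau$ times an elementary recursive function of $n,d,m$.

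**Theorem 3.2.3 (Finiteness of the condition number).** If $f$ satisfies condition 2 of Theorem 1.1.2, then $\kappa(f)<\infty$.

**Proof.** Suppose not. Then for every $\varepsilon>0$ there is a real point where $W_0\ne0$ and $W_1<\varepsilon W_2$. By the Tarski–Seidenberg principle, the same statement holds over the real closed field of real Puiseux series. Take $\varepsilon=t$, and then replace $t$ by a suitable power of $t$. This gives a general arc $\gamma$ with $\operatorname{ord}(W_1/W_2)(\gamma)>0$.

By Proposition 3.1.2, some $\rho_b(\gamma)$ has order $0$. It is positive, so the corresponding summand in (6) also has order $0$. All summands in (6) are positive at $\gamma$, so their sum has order at most $0$. This is a contradiction. $\square$

## 4 Hilbert identities and bounded functions

We represent a rational function with values between $1$ and $\kappa$ in a degree proportional to $1+\log\kappa$. Sections 2 and 3 play no role here, and only Theorem 4.2.1 is used later.

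### 4.1 Two identities

The first assertion below is Hilbert's identity [Hi]. The second belongs to a family of identities used by Reznick [Re], who applied them to Becker's example $(1+y^2)/(2+y^2)$. We include a proof that gives rational coefficients.

**Lemma 4.1.1.** Let $\lambda>0$ be rational, and let $G=\lambda Y_0^2+Y_1^2+\dots+Y_k^2$. The forms
$$G^m\qquad\text{and}\qquad G^{m-1}(G+2m\lambda Y_0^2)$$
are sums of $2m$-th powers of linear forms with rational coefficients.

**Proof.** Let $\xi_0,\dots,\xi_k$ be independent standard Gaussian variables, and put $Z=\sqrt\lambda\,\xi_0Y_0+\sum_{i\ge1}\xi_iY_i$. Then $\mathbb E[Z^{2j}]=(2j-1)!!\,G^j$. Integrating by parts twice in $\xi_0$ gives
$$\mathbb E\big[(\xi_0^2-1)Z^{2m}\big]=2m(2m-1)\lambda Y_0^2\,\mathbb E[Z^{2m-2}].$$
So, up to the factor $(2m-1)!!$, our two forms are $\mathbb E[Z^{2m}]$ and $\mathbb E[\xi_0^2Z^{2m}]$.

In the space of real forms of degree $2m$, let $\mathcal C$ be the convex cone generated by the $2m$-th powers of rational linear forms. Let $\ell$ be a nonzero linear functional that is nonnegative on $\mathcal C$. The polynomial $\xi\mapsto\ell(Z^{2m})$ is nonnegative by continuity. It is nonzero because powers of linear forms span the space. Hence $\ell$ is strictly positive on both forms. By separation, both lie in the interior of $\mathcal C$.

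By Carathéodory's theorem, each form is a positive combination of linearly independent $2m$-th powers of rational linear forms. The coefficients are the unique solution of a rational linear system, so they are rational. Finally, a positive rational $a/b$ is the sum of $ab^{2m-1}$ copies of $(1/b)^{2m}$. $\square$

### 4.2 A telescoping product

We place the poles of our factors in geometric progression, as in Newman's rational approximation of $|y|$ [Ne].

**Theorem 4.2.1 (Bounded functions as sums of powers).** Let $W_1,W_2\in\mathbf K[x]$ have degree at most $\delta\ge1$, and let $\kappa>1$ be real. Suppose that
$$0<W_1<W_2\le\kappa W_1$$
on a dense subset of $\mathbb R^n$. Then $W_2/W_1$ has a representation of level $m$ over $\mathbf K$ of degree at most
$$2\big(\mathrm T(n,2\delta)+\delta\big)(1+\log_2\kappa).$$

**Proof.** Put $\lambda_j=(2m+1)^{-j}$ and $r=1+\lfloor\log_2\kappa\rfloor$, so that $\lambda_r<1/\kappa$. The polynomials
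$$S_1=W_1-\lambda_rW_2,\qquad S_2=W_2-W_1$$
are positive on a dense set. Hence $S_1S_2\ge0$ on $\mathbb R^n$. Apply Theorem 1.2.1 to this product and divide by $S_2^2$. We obtain
$$S:=\frac{S_1}{S_2}=\frac{Y_1^2+\dots+Y_k^2}{Y_0^2},$$
with $Y_i\in\mathbf K[x]$ of degree at most $\theta=\mathrm T(n,2\delta)+\delta$, and $Y_0\ne0$.

For $0\le j\le r$, put $G_j=\lambda_jY_0^2+Y_1^2+\dots+Y_k^2$. These are nonzero polynomials of degree at most $2\theta$. Since $S_1+S_2=(1-\lambda_r)W_2$ and $S_1+\lambda_rS_2=(1-\lambda_r)W_1$, we have
$$\frac{W_2}{W_1}=\frac{S+1}{S+\lambda_r}=\frac{G_0}{G_r}=\prod_{j=1}^r\frac{G_{j-1}}{G_j}=\prod_{j=1}^r\frac{G_j^m\cdot G_j^{m-1}G_{j-1}}{G_j^{2m}}.$$
Now $G_{j-1}=G_j+2m\lambda_jY_0^2$. By Lemma 4.1.1, both $G_j^m$ and $G_j^{m-1}G_{j-1}$ are sums of $2m$-th powers of polynomials in $\mathbf K[x]$ of degree at most $\theta$. Expanding the product gives a representation with denominator $G_1\cdots G_r$ and degree at most $2\theta r$. $\square$

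## 5 Proof of the main theorems

The upper bounds combine Theorems 3.2.3 and 4.2.1. The proof of the lower bound is independent of the preceding sections.

### 5.1 Upper bounds

**Theorem 5.1.1 (Degree in terms of the condition number).** Let $f\in\mathbf K[x]$ be nonzero and nonnegative, of degree at most $d$. Then $f$ is a sum of $2m$-th powers in $\mathbb R(x)$ if and only if $\kappa(f)<\infty$. In that case $f$ has a representation of level $m$ over $\mathbf K$ of degree at most
$$\Delta+2\big(\mathrm T(n,2\Delta')+\Delta'\big)\big(1+\log_2\kappa(f)\big).\tag{7}$$

**Proof.** A sum of $2m$-th powers satisfies condition 2 of Theorem 1.1.2, so $\kappa(f)<\infty$ by Theorem 3.2.3.

Conversely, suppose that $\kappa(f)<\infty$. By Definition 3.2.1,
$$f=\frac{W_2}{W_1}\cdot\frac1M\sum_{b\in\mathcal B}\Big(\frac{F_b}{E}\Big)^{2m}.$$
By (6), Theorem 4.2.1 applies to the first factor with $\delta=\Delta'$. The constant $1/M$ is a sum of $2m$-th powers in $\mathbb Q$, so the second factor has a representation of degree at most $\Delta$. Multiplying the two representations gives (7). $\square$

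Together with Theorem 3.2.3, this also proves the implication $2\Rightarrow1$ in Becker's criterion.

To estimate $\kappa(f)$ we use the following case of [BPR, Theorem 14.16].

**Theorem 5.1.2 (Quantifier elimination with bit size bounds).** Consider an existential formula over $\mathbb R$ with $n$ quantified variables and one free variable. Suppose it involves at most two polynomials, of degree at most $\delta\ge2$, with integer coefficients of bit size at most $\sigma$. It is equivalent to a quantifier-free formula whose polynomials have degree $\delta^{O(n)}$ and integer coefficients of bit size $\sigma\delta^{O(n)}$. Such a formula can be computed with $\sigma^{O(1)}\delta^{O(n)}$ bit operations.

**Proof of Theorem 1.3.1.** We may assume $f\ne0$. Then $f\ge0$, and $\kappa(f)<\infty$ by Theorem 5.1.1. The formula
$$\exists x\quad\big(W_0(x)\ne0\ \wedge\ W_1(x)-\varepsilon W_2(x)<0\big)\tag{8}$$
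defines the interval $\varepsilon>1/\kappa(f)$.

By Remark 3.2.2 and Theorem 5.1.2, this interval is described by univariate integer polynomials of bit size at most $B_1(n,d,m)\tau$, with $B_1$ elementary recursive. Its endpoint must be a root of a nonzero polynomial in this description. Cauchy's bound for nonzero roots gives
$$\log_2\kappa(f)\le B_1(n,d,m)\tau+1.$$
Apply (7) with $\mathbf K=\mathbb Q$. The theorem follows with the elementary recursive function
$$B=\Delta+2\big(\mathrm T(n,2\Delta')+\Delta'\big)(B_1+2).\qquad\square$$

**Proof of Theorem 1.3.3.** Accept if $f=0$. Otherwise, use Theorem 5.1.2 to test whether $f$ takes a negative value, and reject if it does.

Next compute $\mathcal L,W_0,W_1,W_2$, and eliminate the quantifiers in (8). By Theorem 5.1.1, we must accept exactly when (8) is false for all sufficiently small $\varepsilon>0$. This can be read from the lowest nonzero coefficients of the resulting univariate polynomials.

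The construction of $\mathcal L$ and the $W_i$ takes an elementary recursive number of arithmetic operations. The integers involved have bit size at most $\tau$ times an elementary recursive function of $n,d,m$. Theorem 5.1.2 then gives the stated cost. $\square$

### 5.2 The lower bound

On the range $N^{-1/2}\ll y\ll1$, the function $f_N^{1/2m}$ behaves like a multiple of $y^{1/m}$. The exponent is not an integer, and we show that this forces the denominator to have many roots.

**Proof of Theorem 1.3.2.** Write
$$F=f_NQ^{2m}=\sum_iP_i^{2m}.$$
A real root of $Q$ is a root of every $P_i$ and can be cancelled. So we may assume that $F$ has no real root. Put $k=\deg Q$. Then $\deg F=2m(k+1)$ and $\deg P_i\le k+1$.

Let $c>0$ be the leading coefficient of $F$, and let $\zeta$ run through the roots of $F$ with multiplicities. For $s\in\mathbb R$ and $z\in\mathbb C$, define
$$\Phi(s)=c\prod_\zeta\max(e^s,|\zeta|),\qquad\omega(s)=\sum_\zeta e^{-|s-\ln|\zeta||},\qquad P(z)=(P_i(z))_i.$$
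We write $|\cdot|_{2m}$ for the $\ell^{2m}$ norm.

*An estimate on circles.* Let $F^*$ be obtained from $F$ by replacing each root in the upper half-plane with its conjugate. The function $\sum_i|P_i^{2m}/F^*|$ is subharmonic and bounded on the upper half-plane, continuous up to $\mathbb R$, and equal to $1$ on $\mathbb R$. By the maximum principle it is at most $1$.

Since the $P_i$ are real, it follows that for every $z$ with $|z|=e^s$,
$$|P(z)|_{2m}^{2m}\le c\prod_\zeta(e^s+|\zeta|)\le e^{\omega(s)}\Phi(s).\tag{9}$$

*Roots at every scale.* We claim that
$$\omega(s)\ge e^{-2m}\qquad\text{for }-\tfrac12\ln(N/2)<s<0.\tag{10}$$
Fix $s$ in this interval. On $|z|=e^s$ we have $|Nz^2|>2\ge|z^{2m}+1|$. By Rouché's theorem, $f_N$ has exactly two roots in $|z|<e^s$. So the number $\nu$ of roots of $F$ in this disc satisfies $\nu\equiv2\pmod{2m}$.

Suppose that $\omega(s)<e^{-2m}$. Then no root satisfies $|s-\ln|\zeta||\le2m$, and
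$$\Phi(s\pm2m)=e^{\pm2m\nu}\Phi(s),\qquad\omega(s\pm2m)<1.$$
Write $P(z)=\sum_jv_jz^j$ with vector coefficients $v_j$. Apply (9) and Cauchy's inequalities on the two circles $|z|=e^{s\pm2m}$. This gives
$$|v_j|_{2m}\,e^{js}\le\big(e\,\Phi(s)\big)^{1/2m}\,e^{-|2mj-\nu|}.$$
Since $\nu\equiv2\pmod{2m}$ and $m\ge2$,
$$\sum_{j\in\mathbb Z}e^{-|2mj-\nu|}\le\frac{2e^{-2}}{1-e^{-4}}<\frac13.$$
Summing over $j$, we obtain
$$F(e^s)=|P(e^s)|_{2m}^{2m}\le e\,3^{-2m}\Phi(s)<\tfrac12\Phi(s).$$
On the other hand,
$$F(e^s)=c\prod_\zeta|e^s-\zeta|\ge\Phi(s)\prod_\zeta\big(1-e^{-|s-\ln|\zeta||}\big)\ge(1-\omega(s))\Phi(s)>\tfrac12\Phi(s).$$
This contradiction proves (10).

*Counting the roots.* Each root contributes $2$ to the integral of $\omega$ over $\mathbb R$. By (10),
$$4m(k+1)=\int_{\mathbb R}\omega(s)\,ds\ge\tfrac12e^{-2m}\ln(N/2),$$
which is the required inequality. $\square$

## 6 Annex

**Proof of Technical Lemma 2.3.2.** Note that $D\ge4$.

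*Degrees.* If the elements of $\mathcal L_i$ have degree at most $d_i$, then the coefficients in (2) have degree at most $2d_i^2$. Starting from $d_n=d$, we may therefore take $2d_i=(2d)^{2^{n-i}}\le D$. In particular, $2\delta\le D$ at every step.

*Cardinalities.* Let $s_i=\#\mathcal L_i$. We have $s_n\le d+3\le2^{2D}$, and $s_i\ge2$ for $i\ge1$. The resultant (2) has at most $s_i^{2\delta}\le s_i^D$ coefficients. Each polynomial has at most $D/2+1$ nonzero derivatives, counting itself. Hence
$$s_{i-1}\le(D/2+1)(s_i^D+1)\le s_i^{2D}.$$
It follows that $s_i\le2^{(2D)^{n+1}}$ for all $i$, and that
$$\#\mathcal L\le(n+1)2^{(2D)^{n+1}}\le L.$$

*Coefficients.* Derivatives and resultants preserve integrality. Let $\Gamma_i\ge1$ be the largest norm of an element of $\mathcal L_i$. We have $\|f\|\le(d+1)^n2^\tau\le D2^\tau$. Taking a derivative of any order multiplies the norm by at most $D^{D-1}$. So $\Gamma_n\le D^D2^\tau$.

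The Sylvester matrix in (2) has at most $D$ rows. In each row, the norms of the entries add up to at most $L\Gamma_i$. Its determinant therefore has norm at most $(L\Gamma_i)^D$. Consequently $\Gamma_{i-1}\le(DL\Gamma_i)^D$, and
$$DL\Gamma_{i-1}\le(DL\Gamma_i)^{2D}.$$
Since $D^{D+1}\le L$, we have $DL\Gamma_n\le L^22^\tau\le L^{3\tau}$. We conclude that
$$\log_2\Gamma_i\le3\tau(2D)^n\log_2L\le(2D)^{2n+3}\tau.\qquad\square$$
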